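\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Note}{Note}
\def\RR{\mathbb{R}}
\def\Re{\mathrm{Re}\,}

\title[Blow-up of lacunary series]{Blow-up of lacunary series at the natural boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costin and Huang found the rate at which $\sum_{k\ge0}e^{-zg(k)}$, with
$g'\to\infty$, blows up in measure as $z$ nears the imaginary axis. We derive
their theorem from the nonnegativity of a single integral, in which each term
of the series is damped at a rate set by the gaps between the exponents. The
proof uses only calculus, and gives an explicit error bound valid on all
intervals at once.
\end{abstract}

\maketitle
\tableofcontents

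\section{Introduction}

Near its natural boundary, a lacunary series can vary wildly from point to
point while its mean square stays regular. The main general theorem of Costin
and Huang \cite[Theorem 1]{CH} makes this precise for
\begin{equation}\label{f}
f(z)=\sum_{k=0}^\infty e^{-zg(k)},\qquad z=x+iy,\quad x>0.
\end{equation}
If $g'\to\infty$, then $|f(x+iy)|^2dy$, divided by an explicit function of
$x$, tends to Lebesgue measure as $x\to0^+$. This paper gives a new proof of
that theorem.

The difficulty is in the cross terms of $|f|^2$. Integration over an interval
divides them only by $g(k)-g(j)$, which in general is not enough to allow
taking absolute values. One remedy, in the tradition of Wiener \cite{Wiener}
and Ingham \cite{Ingham}, is to smooth the interval and afterwards remove the
smoothing; this is done in \cite{CH}. Another is to use the Hilbert inequality
of Montgomery and Vaughan \cite{MV}, which moves the difficulty into the proof
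of that inequality.

We need neither. Up to an error which can be summed absolutely, the integrated
cross terms are the off-diagonal part of a nonnegative quadratic form with a
small diagonal, and this bounds them. The argument is in \S\ref{key}. Its
relation to earlier work is described in \S\ref{notes}.

\section{Results}

\subsection{Results for general exponents}

We work under the hypotheses of \cite[Theorem 1]{CH}, including the
normalization made there.

\begin{Assumption}\label{A}
$g$ is differentiable on $[0,\infty)$, with $g(0)=0$, $g'(s)>0$ for $s>0$, and
$g'(s)\to\infty$ as $s\to\infty$.
\end{Assumption}

\noindent{\bf Notation.} Put $g_k=g(k)$ and
\[
I(x)=\int_0^\infty e^{-xg(s)}ds,\qquad
\gamma_k=\min\{g_n-g_{n-1}:\ n\ge\max(k,1)\}.
\]
By the mean value theorem the gaps $g_n-g_{n-1}$ are positive and tend to
infinity, so $0<\gamma_0\le\gamma_1\le\cdots\to\infty$. In particular
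$g_k\ge k\gamma_0$, and (\ref{f}) converges absolutely.

\subsubsection{Blow-up in measure}

\begin{Theorem}[Costin and Huang]\label{T}
Under Assumption \ref{A}, the following hold as $x\to0^+$.

(i) For every interval $[\alpha,\beta]$ and every $\varphi\in C[\alpha,\beta]$,
\begin{equation}\label{weak}
\frac1{I(2x)}\int_\alpha^\beta\varphi(y)\,|f(x+iy)|^2dy\ \to\
\int_\alpha^\beta\varphi(y)\,dy .
\end{equation}
Moreover,\footnote{This side estimate appears in \cite{CH} without the factor
$e^{-2}$. Some factor is needed: for $g(s)=s^2+s$ the ratio
$I(2x)/g^{-1}(1/x)$ tends to $\sqrt{\pi/8}<1$.}
$I(2x)\ge e^{-2}g^{-1}(1/x)\to\infty$.

(ii) The maximum of $|f(x+i\cdot)|$ is attained at $y=0$, and
\[
\|f(x+i\cdot)\|_\infty=f(x)=I(x)(1+o(1)).
\]
\end{Theorem}

\subsubsection{A uniform error bound}
Part (i) comes from the following estimate, in which the bound depends on
neither the position nor the length of the interval.

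\begin{Proposition}\label{P}
For all $x>0$ and all real $\alpha<\beta$,
\begin{equation}\label{bound}
\left|\int_\alpha^\beta|f(x+iy)|^2dy-(\beta-\alpha)f(2x)\right|\le 8E(x),
\qquad E(x):=\sum_{k=0}^\infty\frac{e^{-2xg_k}}{\gamma_k}.
\end{equation}
\end{Proposition}

\begin{Note}\label{N}
Series with coefficients are treated in \cite[\S3.8]{CH} under further
conditions on their size. These conditions can be dropped. Suppose that
$F(z)=\sum c_ke^{-zg_k}$ converges absolutely for $\Re z>0$ and that
$\sum|c_k|^2=\infty$. Then (\ref{weak}) holds with $F$ in place of $f$ and
$A(x)=\sum|c_k|^2e^{-2xg_k}$ in place of $I(2x)$; see \S\ref{coef}.
\end{Note}

\subsection{The case $g(s)=s^b$}

For $b>1$ we have $I(x)=\Gamma(1+1/b)x^{-1/b}$ and
$\gamma_k\asymp(k+1)^{b-1}$. As $x\to0^+$, the function $E(x)$ is therefore
bounded if $b>2$, of order $\log(1/x)$ if $b=2$, and of order $x^{1-2/b}$ if
$b<2$.

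In the last case the order of the bound (\ref{bound}) is attained. Indeed,
$f(z)$ differs from $\int_0^\infty e^{-zs^b}ds=\Gamma(1+1/b)z^{-1/b}$ by at
most the total variation of the integrand, which is $|z|/x$. Hence
$\int_0^x|f(x+iy)|^2dy\asymp x^{1-2/b}$, whereas $xf(2x)\to0$.

\section{Proofs}

\subsection{Proof of Theorem \ref{T}}

Since $e^{-xg(s)}$ decreases in $s$,
\[
I(x)\le f(x)\le 1+I(x),\qquad I(2x)\ge e^{-2}g^{-1}(1/x)\to\infty .
\]
Together with $|f(x+iy)|\le f(x)$, this proves (ii).

For every $N$ we have $E(x)\le N/\gamma_0+f(2x)/\gamma_N$, so $E(x)=o(f(2x))$.
As $f(2x)\sim I(2x)$, Proposition \ref{P} gives (\ref{weak}) for indicator
functions of intervals, and thus for step functions. The measures involved are
positive and have bounded mass on $[\alpha,\beta]$, so (\ref{weak}) passes to
uniform limits of step functions. This proves (i). \qed

\subsection{Proof of Proposition \ref{P}}\label{key}

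Fix $x>0$, and write $E=E(x)$, $u_k=e^{-(x+iy)g_k}$ and
\begin{equation}\label{H}
H(y)=\sum_{j\ne k}\frac{u_j\overline{u_k}}{i(g_k-g_j)} .
\end{equation}
The termwise operations below are justified by $\sum|u_k|<\infty$ and
$\gamma_0>0$. The function $H$ is real, and
$H'(y)=\sum_{j\ne k}u_j\overline{u_k}=|f(x+iy)|^2-f(2x)$. It therefore suffices
to show that $|H|\le4E$.

For either choice of sign,
\begin{equation}\label{square}
0\le\int_0^\infty\Big|\sum_k u_k\,e^{\pm ig_kt-\gamma_kt/4}\Big|^2dt
=2E+\sum_{j\ne k}\frac{u_j\overline{u_k}}
{\frac14(\gamma_j+\gamma_k)\pm i(g_k-g_j)} .
\end{equation}
Deleting $\frac14(\gamma_j+\gamma_k)$ from the denominators turns the last sum
into $\pm H(y)$. Now $|(a+id)^{-1}-(id)^{-1}|\le a/d^2$ for $a>0$ and real
$d\neq0$, while $|u_k|\le|u_j|$ and $\gamma_j\le\gamma_k\le g_k-g_{k-1}$ for
$j<k$. So the deletion changes the sum by at most
\begin{align*}
\sum_j|u_j|^2\sum_{k>j}\frac{g_k-g_{k-1}}{(g_k-g_j)^2}
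&\le\sum_j|u_j|^2\bigg(\frac1{g_{j+1}-g_j}
+\int_{g_{j+1}}^\infty\frac{ds}{(s-g_j)^2}\bigg)\\
&=\sum_j\frac{2|u_j|^2}{g_{j+1}-g_j}\ \le\ 2E .
\end{align*}
Thus $0\le4E\pm H(y)$. \qed

\section{Appendix}

\subsection{Proof of Note \ref{N}}\label{coef}

Define $H$ by (\ref{H}) with $u_k=c_ke^{-(x+iy)g_k}$, so that
$H'=|F|^2-A(x)$. In (\ref{square}), replace every rate $\gamma_k/4$ by the same
number $\lambda/2>0$. The diagonal becomes $A(x)/\lambda$. Deleting $\lambda$
from the other denominators and using $2|u_ju_k|\le|u_j|^2+|u_k|^2$, we get
\[
|H(y)|\le\frac{A(x)}\lambda+\lambda\sum_kw_k|u_k|^2,\qquad
w_k:=\sum_{j\ne k}\frac1{(g_k-g_j)^2}.
\]
By dominated convergence,
$w_k\le2\sum_{n\ge1}\max(n\gamma_0,\gamma_k)^{-2}\to0$. Since $|u_k|\le|c_k|$
and $A(x)\to\infty$, it follows that $\sum w_k|u_k|^2=o(A(x))$. As $\lambda$ is
arbitrary, $\sup_y|H(y)|=o(A(x))$. This is the claim for indicator functions
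of intervals, and continuous $\varphi$ follow as before. \qed

\subsection{Notes about earlier proofs}\label{notes}

None of the results mentioned here is used above.

\begin{enumerate}
\item The proof in \cite[\S3.8]{CH} integrates $|f|^2$ repeatedly and estimates
the off-diagonal sum. A separate proposition, proved with trapezoidal functions
and induction, then undoes the extra integrations. The expansion of $|f|^2$
into diagonal and cross terms is our starting point as well.

The repeated integration can be replaced by a test function with a decaying or
compactly supported Fourier transform; see \cite{Wiener,Ingham} and the
accounts in \cite[\S2]{BR} and \cite[\S2]{JS}. One then needs the property of
the transform, a bound on the cross terms, and a further limit to pass from
test functions to intervals. In \S\ref{key} only the bound on the cross terms
remains, and intervals are reached directly, with the stronger conclusion
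(\ref{bound}).

\item Montgomery and Vaughan \cite{MV} proved by an eigenvector argument that,
for arbitrary complex $u_k$, the form (\ref{H}) is at most
$\frac{3\pi}2\sum|u_k|^2/\delta_k$ in modulus, where
$\delta_k=\min_{j\ne k}|g_j-g_k|$. (See \cite{Rodgers} for what is known about
the best constant.) Here $\delta_k\ge\gamma_k$, with equality for convex $g$.
So (\ref{bound}), with $3\pi$ in place of $8$, follows from their theorem, and
the contribution of the present paper is the proof. That proof uses the
monotonicity of $|u_k|$ and does not recover their inequality in general.

\item Bounding a Hilbert form by means of a nonnegative integral of a square is
a classical idea. It underlies the proofs based on the extremal entire
functions of Beurling and Selberg; see \cite{Vaaler}. The closest argument
known to us is that of Carneiro and Littmann \cite{CL}, who handle unequal gaps
by using a monotone extremal majorant at several scales. In (\ref{square}) the
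scale is built into each term, so that the familiar positivity of the Cauchy
matrix $\big(1/(p_j+\overline{p_k})\big)$, $\Re p_k>0$, is enough and no
majorant has to be constructed. The comparison with an integral at the end of
\S\ref{key} is a crude one-sided version of the spacing lemmas used in
\cite{MV} and \cite{Yangjit}.
\end{enumerate}

\end{document}
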